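\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\KS}{\mathrm{KS}^{\bb}}

\begin{document}

\title[Transposes of curve singularities via the maximum principle]
{Berglund--H\"ubsch transposes of invertible curve singularities via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Choa and Jeong recovered the transpose of an invertible curve singularity from Floer theory on a quotient of its Milnor fiber. The transpose is the disc potential of the Seidel Lagrangian, restricted to the hypersurface cut out by the Kodaira--Spencer image of the monodromy orbit. We give a short direct proof of their theorem for all three types at once. One linear identity lists the rigid curves. The Riemann mapping theorem and the maximum principle then reduce Floer's equation to an ordinary differential equation. No tessellation of the Milnor fiber, orbifold Gromov--Witten invariant or stretching argument is needed.
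\end{abstract}

\maketitle

\section{Introduction}

For integers $p,q\ge 2$, the invertible curve singularities and their Berglund--H\"ubsch transposes \cite{BH} are
\[
W=x^py^\beta+x^\alpha y^q,\qquad W^T=x^py^\alpha+x^\beta y^q,
\]
where $(\alpha,\beta)$ takes one of three values.
\begin{center}
\begin{tabular}{c|c|c|c}
Type & $(\alpha,\beta)$ & $W$ & $W^T$\\ \hline
Fermat & $(0,0)$ & $x^p+y^q$ & $x^p+y^q$\\
Chain & $(1,0)$ & $x^p+xy^q$ & $x^py+y^q$\\
Loop & $(1,1)$ & $x^py+xy^q$ & $x^py+xy^q$
\end{tabular}
\end{center}
Let $M_W=W^{-1}(1)$ be the Milnor fiber, let $G_W\subset(\C^*)^2$ be the group of diagonal symmetries of $W$, and put $\cX=[M_W/G_W]$. Cho, Choa and Jeong \cite{CCJ24} showed how to obtain $W^T$ from the symplectic orbifold $\cX$ and the monodromy of $W$. The purpose of this paper is to simplify their proof.

\subsection{Related works}
The construction of \cite{CCJ24} uses an immersed circle $\bL$ introduced by Seidel \cite{Se11}, whose disc potential on compact orbifold spheres was studied in \cite{CHL,CHKL}. It also uses the monodromy orbit $\Gamma_W$ of \cite{CCJ20}.

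The proof in \cite{CCJ24} first determines the covering $M_W\to\cX$ and a tessellation of $M_W$, type by type, and finds the potential on this tessellation. To compute the Kodaira--Spencer image of $\Gamma_W$, it compactifies $\cX$ and counts orbifold discs as in \cite{ACHL}. It then transfers the count to Hamiltonian orbits by adapting Tonkonog's domain stretching \cite{To}, followed by a comparison of linear and quadratic Hamiltonians.

For the pair of pants, which is $\cX$ in the loop case, Hong, Jin and Lee \cite{HJL} proved that the Kodaira--Spencer map is an isomorphism onto the Koszul cohomology of $xyz$. This was extended to dimer models in \cite{CHJL}. The surfaces in those two papers have no cone points, and we do not use their computations.

\subsection{The main theorem}
We prove the following, which is \cite[Theorems 1.3 and 5.4]{CCJ24}.

\begin{thm}[Cho--Choa--Jeong]\label{thm:main}
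Let $W$ be an invertible curve singularity.
\begin{enumerate}
\item The Seidel Lagrangian $\bL\subset\cX$ is weakly unobstructed. Its weak bounding cochain $\bb=xX_1+yX_2+zX_3$ has potential
\[
W_\bL=xyz+(1-\alpha)x^p+(1-\beta)y^q .
\]
\item The monodromy orbit satisfies $\KS(\Gamma_W)=g\cdot 1_\bL$, where
\[
g=z-\alpha x^{p-1}-\beta y^{q-1}.
\]
\item We have $W_\bL=W^T+xy\,g$. In particular $W_\bL|_{g=0}=W^T$.
\end{enumerate}
\end{thm}

The equality in (2) holds on the cochain level. We take as given the general Floer theory needed to state the theorem, which is recalled in Section~\ref{sec:setup}. The categorical applications in \cite{CCJ24} are not discussed here.

\subsection{Outline of the proof}
The orbifold $\cX$ is a sphere with three special points $P_1,P_2,P_3$. Suppose that a rigid curve has domain of Euler characteristic $\chi$, has degree $d_l$ around $P_l$, and meets the cone points $c$ times. Then its number of corners of type $X_l$ is
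\[
N_l=d_l+\chi-c .
\]
Since $N_l\ge0$, the curve is either a triangle or a cover of a monogon around one special point. This gives (1).

For (2), the Riemann map of the monogon removes the corner and turns its boundary into a round circle. We choose the Hamiltonian to be radial in this coordinate. By the maximum principle, Floer's equation then has exactly one solution.

Several ingredients have precedents. The identity is a relative of the area and index formulas in \cite[\S6]{CHKL} and \cite[Proposition 4.6]{ACHL}, and reading corners from degrees is standard in Heegaard Floer theory \cite{Li}. The cancellation of polygons in pairs is an explicit form of the reflection argument of \cite[Theorem 7.5]{CHL}. Rotationally symmetric half-cylinders are familiar from $T^*S^1$. The last step of Proposition~\ref{prop:ks} reflects the description of $m_1^{\bb}$ as a Koszul differential in \cite{CL}.

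\subsection{Organization}
Section~\ref{sec:top} describes $\cX$ and $\Gamma_W$. Section~\ref{sec:floer} classifies rigid curves and computes $W_\bL$. Section~\ref{sec:ks} solves Floer's equation and completes the proof.

\section{Topology of the Milnor fiber quotient}\label{sec:top}

From now on $W=z_1^pz_2^\beta+z_1^\alpha z_2^q$, and $(x,y,z)=(x_1,x_2,x_3)$ are the mirror variables. For an index $l\in\{1,2,3\}$, the other two indices are denoted by $l',l''$.

\subsection{The quotient orbifold}

\begin{lemma}\label{lem:quot}
The monomial $\xi=z_1^pz_2^\beta$ identifies $\cX$ with a sphere with special points $P_1=0$, $P_2=1$, $P_3=\infty$. The point $P_3$ is a puncture. The point $P_1$ is a puncture if $\alpha=1$, and a cone point of order $a_1=p$ if $\alpha=0$. The point $P_2$ is a puncture if $\beta=1$, and a cone point of order $a_2=q$ if $\beta=0$.
\end{lemma}

\begin{proof}
The two monomials of $W$ define a surjective homomorphism $(\C^*)^2\to(\C^*)^2$ with kernel $G_W$. So $G_W$ acts freely on $M_W\cap(\C^*)^2$, and $\xi$ identifies the quotient with $\C\setminus\{0,1\}$. The axis $z_1=0$ meets $M_W$ only if $\alpha=0$. It then does so in one orbit, which has $\xi=0$ and stabilizer of order $p$. The axis $z_2=0$ meets $M_W$ only if $\beta=0$. It then does so in one orbit, which has $\xi=1$ and stabilizer of order $q$.
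\end{proof}

\subsection{The monodromy orbit}
Put $D=pq-\alpha\beta$. The weights of $W$ define the flow
\[
\Phi_t(z_1,z_2)=\bigl(e^{2\pi i t(q-\beta)/D}z_1,\ e^{2\pi i t(p-\alpha)/D}z_2\bigr),
\]
which multiplies both monomials by $e^{2\pi it}$. Its time-one map is the monodromy, and it lies in $G_W$. Let $K$ be the intersection of $W^{-1}(0)$ with a large sphere. The fibers $W^{-1}(\tau)$, $0\le\tau\le1$, identify $K$ equivariantly with the boundary of the Milnor fiber, and $\Phi_t$ is a Reeb flow on $K$. By definition \cite[\S5.1]{CCJ24}, $\Gamma_W$ is the fundamental class of the family of time-one orbits of $\Phi_t$ in $K/G_W$.

For a puncture $P_j$ and $k\ge1$, let $\gamma_{j,k}$ denote the circle of Reeb orbits that wind $k$ times around $P_j$. We use the same symbol for its fundamental class. Like any Floer generator, this class has a sign depending on a choice of orientation. We fix the signs in Section~\ref{sec:end}, and Remark~\ref{rem:signs} shows that the choice does not affect the mirror.

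\begin{lemma}\label{lem:gamma}
$\Gamma_W=\gamma_{3,1}+\alpha\,\gamma_{1,p-1}+\beta\,\gamma_{2,q-1}$.
\end{lemma}

\begin{proof}
The link $K$ consists of the circle $z_1=0$ if $\alpha=1$, the circle $z_2=0$ if $\beta=1$, and a part in $(\C^*)^2$. The ratio of the two monomials is $0,\infty,-1$ on these parts. On $M_W$ this ratio is $\xi/(1-\xi)$, so the parts correspond to $P_1,P_2,P_3$.

On the quotient of the third part, $\arg\xi$ is a coordinate, and it turns once in time one. If $\alpha=1$, then $G_W=\{(\lambda^{-q},\lambda):\lambda^D=1\}$. So $\arg z_2^D$ is a coordinate on the quotient of the first part, and it turns $p-1$ times. The second part occurs only in the loop case, where it is symmetric to the first.
\end{proof}

\section{Floer theory of the Seidel Lagrangian}\label{sec:floer}

\subsection{The curve $\bL$ and its monogons}
Choose the coordinate $\zeta$ on the sphere in which $P_l=e^{2\pi i(l-1)/3}$. The Seidel Lagrangian is the oriented curve
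\[
\bL:\quad \zeta=\exp\bigl(\tfrac23\cos\tfrac{3\theta}{2}+i\theta\bigr),\qquad \theta\in\R/4\pi\Z .
\]
Its double points are $Q_l=-P_l$, where the branches meet at right angles. Its complement consists of two triangles $T_+\ni0$, $T_-\ni\infty$ and three lenses $B_l\ni P_l$; see Figure~\ref{fig:L}. In cyclic order, the quadrants at $Q_l$ lie in $T_+,B_{l'},T_-,B_{l''}$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.6]
\fill[gray!20] (-1.047,1.05) -- plot[domain=-1.047:5.236,samples=181]
 (\x,{ifthenelse(\x<1.047,-1,1)*0.667*abs(cos(85.944*\x))}) -- (5.236,1.05) -- cycle;
\draw[thick] plot[domain=-1.047:5.236,samples=121] (\x,{0.667*cos(85.944*\x)});
\draw[thick] plot[domain=-1.047:5.236,samples=121] (\x,{-0.667*cos(85.944*\x)});
\foreach \a/\b in {0/1,2.094/2,4.189/3}{
 \fill (\a,0) circle (0.025) node[above]{$P_{\b}$};
 \node at (\a,-0.35) {$B_{\b}$};}
\node[left] at (-1.047,0) {$Q_2$};  \node[right] at (5.236,0) {$Q_2$};
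\node at (1.047,-0.35) {$Q_3$};     \node at (3.142,-0.35) {$Q_1$};
\node at (1.047,0.8) {$T_+$};       \node at (1.047,-0.85) {$T_-$};
\fill (4.189,0.667) circle (0.035) node[above]{$E$};
\node at (4.189,-0.667) {\Large$\star$};
\end{tikzpicture}
\caption{The curve $\bL$ in the coordinate $-i\log\zeta$, oriented from left to right. The two sides are identified. The monogon $\Delta_1^+$ is shaded.}
\label{fig:L}
\end{figure}

At $Q_l$, the boundary of either triangle jumps from the branch of negative slope to the branch of positive slope. We call such a jump a \emph{corner of type $X_l$}. The boundaries of the lenses make the opposite jump.

Let $\Delta_l^\pm$ be the union of $T_\pm$, $B_l$ and their common open edge. It is a Jordan domain with a single corner, at $Q_l$. The curves $\partial\Delta_l^+$ and $\partial\Delta_l^-$ are the two halves into which $Q_l$ cuts $\bL$. The boundaries of $T_+$ and $\Delta_l^+$ follow the orientation of $\bL$, while those of $T_-$ and $\Delta_l^-$ run against it.

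Mark a point $E$ on the edge between $T_+$ and $B_3$, and a point $\star$ on the edge between $T_-$ and $B_3$. Let $\Delta_l$ be the one of $\Delta_l^\pm$ whose boundary contains $E$. Its Riemann map $\phi_l$, normalized by $\phi_l(P_l)=0$ and $\phi_l(E)=1$, extends to a homeomorphism onto the closed unit disc. If $P_l$ is a puncture, write
\begin{equation}\label{eq:coord}
\phi_l=e^{-2\pi w},\qquad w=\rho+i\vartheta\in[0,\infty)+i\,\R/\Z .
\end{equation}

\subsection{Floer-theoretic conventions}\label{sec:setup}
Invariant Liouville forms on the compact Milnor fiber form a convex set, so we may choose a convenient one. We take it to be $e^\rho d\vartheta$ near each puncture. We also give $T_+$ and $T_-$ equal area, so that $\bL$ is exact. We use the complex structure $J$ of $M_W$.

The Hamiltonian $H$ vanishes outside small neighborhoods of the punctures, and in particular near $\bL$ and near the cone points. In the coordinates \eqref{eq:coord} it depends only on $\rho$, is quadratic in $e^\rho$ at infinity, and has
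\[
X_H=f(\rho)\,\partial_\vartheta,\qquad f=0\ \text{ for }\rho\le\rho_0,\qquad f'>0\ \text{ for }\rho>\rho_0 .
\]
The family $\gamma_{j,k}$ lies at $f(\rho)=k$. As in \cite{CCJ24}, we use the Morse--Bott model \cite{BO}.

The group $\pi_1^{\rm orb}(\cX)$ is the free product of the cyclic groups generated by loops around $P_1$ and $P_2$. The classes of the $\gamma_{j,k}$ in it have infinite order and are pairwise non-conjugate. Hence no nontrivial Floer cylinder has an end on $\gamma_{j,k}$. These orbits are good, since the contact boundary is one-dimensional. So each $\gamma_{j,k}$ is a cocycle, of even degree.

We use the following two standard constructions.

\smallskip
\noindent\textbf{The $A_\infty$-algebra} (\cite[\S7]{Se11}, \cite{CHL}). The unital $A_\infty$-algebra $CF(\bL,\bL)$ has even generators $1_\bL,\bar X_1,\bar X_2,\bar X_3$ and odd generators $X_1,X_2,X_3,[pt]$. The unit is represented by the Morse critical point $E$, and $\star$ marks the nontrivial spin structure.

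The product $m_r(X_{l_1},\dots,X_{l_r})$ counts rigid holomorphic discs which lift to $M_W$ and have the given input corners. These are immersed polygons with convex corners. The output is either one more corner of type $X_l$, which gives $\bar X_l$, or a boundary point mapped to $E$, which gives $1_\bL$. Suppose that the boundary passes $\sigma$ times through $\star$. The sign is $(-1)^\sigma$ if the boundary follows the orientation of $\bL$. It is $(-1)^{\sigma+r}$ if the boundary runs against $\bL$ and the output is a corner.

\smallskip
\noindent\textbf{The Kodaira--Spencer map} (\cite[\S5]{Se08}, \cite{HJL}, \cite[\S5.2]{CCJ24}). The cochain $\KS(\gamma_{j,k})$ counts rigid orbifold maps from $S=[0,\infty)\times\R/\Z$ to $\cX$ satisfying
\begin{equation}\label{eq:floer}
\partial_su+J(\partial_tu-X_H)=0
\end{equation}
and converging to an arbitrary orbit of $\gamma_{j,k}$ as $s\to\infty$. The boundary lies on $\bL$ and has any number of movable input corners $X_l$, each weighted by $x_l$. The output is at $(0,0)$ and is read as above. When $\bb=\sum x_lX_l$ is a weak bounding cochain, $\KS(\gamma_{j,k})$ is closed under the $\bb$-deformed differential $m_1^{\bb}$.

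\smallskip
Perturbations needed for transversality are taken small and supported near $\bL$, where $G_W$ acts freely.

\subsection{Rigid curves}
By a \emph{curve} we mean a disc or half-cylinder $u:S\to\cX$ as above, not necessarily rigid. Let $\chi=\chi(S)\in\{1,0\}$. Let $N_l$ be the number of corners of type $X_l$, including the output if it is one.

For a half-cylinder, fill in the end by the puncture that it surrounds. In both cases we obtain a map from a disc to the sphere. Let $n$ be the sum of its degrees over $T_+$ and $T_-$, and let $d_l$ be its degree over $B_l$.
\begin{itemize}
\item If $P_l$ is a puncture, then $d_l=k$ when $u$ converges to $\gamma_{l,k}$, and $d_l=0$ otherwise.
\item If $P_l$ is a cone point, then $d_l=a_lc_l$. Here $c_l\ge0$ counts the zeros of $u$ in the orbifold chart at $P_l$.
\end{itemize}
Let $c$ be the sum of the $c_l$ over all cone points.

\begin{lemma}\label{lem:identity}
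A rigid curve satisfies $N_l=d_l+\chi-c$ for $l=1,2,3$.
\end{lemma}

\begin{proof}
The boundary of $u$ is the sum of the boundaries of the five regions, weighted by their degrees. Counting the branch jumps at $Q_l$ gives
\begin{equation}\label{eq:corner}
N_l=n-d_{l'}-d_{l''}.
\end{equation}

With movable corners, the Cauchy--Riemann operator on a disc has index $1+\mu$. Here $\mu$ is the Maslov index of the boundary condition, closed up at each corner by a counterclockwise quarter turn.

The same formula holds for a half-cylinder, if we extend $u^*T\cX$ over the end by the frame $\partial_w$. Indeed, the linearized operator there is $\partial_s+i\partial_t+f'\operatorname{Re}$. Leaving the orbit free amounts to allowing growth $e^{\delta s}$ for a small $\delta>0$. The eigenvalues $\nu$ of $i\partial_t+a\operatorname{Re}$ satisfy $\nu(\nu-a)\in(2\pi\Z)^2$, so they avoid $-\delta$ for $a\ge0$ in a bounded range. We can therefore scale the term $f'\operatorname{Re}$ to zero without changing the index.

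To compute $\mu$, use the vector field $V=\zeta\partial_\zeta$, which is vertical in Figure~\ref{fig:L}. The tangent lines of $\bL$ are never vertical, and neither are the quarter turns at corners of type $X_l$. So $\mu$ is twice the signed number of zeros and poles of $u^*V$.

The zeros of $V$ at $0$ and $\infty$ contribute $n$. In the chart at a cone point, $V$ has a pole of order $a_l-1$, which contributes $-(a_l-1)c_l=c_l-d_l$. Relative to $\partial_w$, it has a simple pole at a puncture, which contributes $-d_l$. Thus
\[
\mu=2(n-d_1-d_2-d_3+c).
\]
The curve is rigid when $1+\mu=\dim\operatorname{Aut}(S)=1+2\chi$. This includes the case of an output at $E$, which adds one parameter and one constraint. So $n=d_1+d_2+d_3+\chi-c$, and \eqref{eq:corner} gives the claim.
\end{proof}

In the Fermat case we consider only half-cylinders asymptotic to $\gamma_{3,1}$. This suffices by Lemma~\ref{lem:gamma}.

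\begin{prop}\label{prop:rigid}
A rigid curve is of one of the following kinds.
\begin{enumerate}
\item[(a)] It is a disc with $n=1$, all $d_l=0$ and all $N_l=1$.
\item[(b)] For some $j$, it has $N_j=d_j$ and $N_l=d_l=0$ for $l\ne j$. For a disc, $P_j$ is a cone point and $d_j=a_j$. For a half-cylinder asymptotic to $\gamma_{j,k}$, we have $d_j=k$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $N_l\ge0$, Lemma~\ref{lem:identity} gives $c\le d_l+\chi$ for every $l$.

A disc has $d_3=0$, so $c\le1$. The case $c=0$ is (a), and the case $c=1$ is (b).

For a half-cylinder, (b) follows once $c=0$, so it suffices to find an $l$ with $d_l=0$. In the chain and loop cases, take a puncture other than $P_j$. In the Fermat case $c\le d_3=1$, so $d_1$ or $d_2$ vanishes.
\end{proof}

These two proofs use only the homotopy class of $u$ and the inequalities $c_l\ge0$. They therefore apply to perturbed and broken curves as well. In particular, all our sums are finite.

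\begin{lemma}\label{lem:confine}
A curve of kind \textup{(b)} maps the interior of $S$ into one of the monogons $\Delta_j^\pm$, and maps $\partial S$ to the boundary of that monogon.
\end{lemma}

\begin{proof}
Where $H$ vanishes, $u$ is holomorphic and nonconstant. So if $u$ has degree zero over one of the five regions, it misses the part of that region near $\bL$. As $S$ is connected, it then misses the whole region. In particular $u$ misses $B_{j'}$ and $B_{j''}$, which contain two opposite quadrants at $Q_j$.

Near a point of $u^{-1}(Q_j)$, the map covers two adjacent quadrants unless that point is a convex corner. So $u^{-1}(Q_j)$ consists of corners, each covering only the quadrant $T_+$ or $T_-$. Hence every side of $u$ stays in one half $\partial\Delta_j^\pm$ of $\bL$, and consecutive sides stay in the same half.

Thus $u(\partial S)\subset\partial\Delta$ for one monogon $\Delta=\Delta_j^\pm$. The degree of $u$ is constant outside $\overline\Delta$, hence zero there, and $u$ misses the other triangle too. The open mapping theorem finishes the proof.
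\end{proof}

\subsection{The disc potential}

\begin{prop}\label{prop:pot}
We have $\sum_r m_r(\bb,\dots,\bb)=W_\bL\cdot1_\bL$, with $W_\bL$ as in Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
The discs of kind (a) are the triangles $T_\pm$. Now let $u$ be a disc of kind (b), and compose it with a Riemann map of $\Delta_j^\pm$ centered at $P_j$. The result is a proper holomorphic self-map of the disc, of degree $a_j$ and with a zero of order $a_j$. So it is $v\mapsto v^{a_j}$ up to reparametrization. Conversely, this map lifts to an embedded $a_j$-gon in $M_W$. The rotations of this polygon lie in $G_W$, so it counts once for each kind of output.

The polygons over $T_+$ and $\Delta_j^+$, $j\le 2$, pass through $E$ and avoid $\star$. Those over $T_-$ and $\Delta_j^-$ avoid $E$, and pass through $\star$ once and $a_j$ times respectively. So the coefficient of $1_\bL$ is $xyz$ plus one term $x_j^{a_j}$ for each cone point. The coefficient of $\bar X_j$ is
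\[
x_{j'}x_{j''}\bigl(1+(-1)^{1+2}\bigr)+x_j^{a_j-1}\bigl(1+(-1)^{a_j+(a_j-1)}\bigr)=0,
\]
where the second term is present only if $P_j$ is a cone point.
\end{proof}

\section{The transpose polynomial via the Kodaira--Spencer map}\label{sec:ks}

\subsection{Solving Floer's equation}

\begin{lemma}\label{lem:unique}
There is exactly one rigid half-cylinder asymptotic to $\gamma_{j,k}$ with output $1_\bL$. It is regular, and there are no broken curves with the same inputs and output.
\end{lemma}

\begin{proof}
\emph{Existence and uniqueness.} Let $u$ be such a half-cylinder. Its boundary passes through $E$, so it lies in $\overline\Delta_j$ by Lemma~\ref{lem:confine}. In the coordinate \eqref{eq:coord} it has the form $w=\rho+i(kt+\psi)$, where $\psi:S\to\R$ tends to a constant as $s\to\infty$. Equation \eqref{eq:floer} becomes
\begin{equation}\label{eq:system}
\rho_s-\psi_t=k-f(\rho),\qquad \psi_s+\rho_t=0,\qquad \rho|_{s=0}=0 .
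\end{equation}
Near $s=0$ this is the Cauchy--Riemann equation. By Schwarz reflection, $w$ is therefore smooth up to the boundary, even at the corners. Differentiating \eqref{eq:system} gives
\begin{equation}\label{eq:max}
\psi_{ss}+\psi_{tt}+f'(\rho)\,\psi_s=0,\qquad \psi_s|_{s=0}=0 .
\end{equation}
If $\psi$ were not constant, it would attain a global maximum or minimum on $S$. The strong maximum principle excludes this in the interior, and Hopf's lemma excludes it on the boundary. So $\psi$ is constant, and $u(0,0)=E$ forces $\psi=0$. What remains of \eqref{eq:system} is $\rho_t=0$ and
\[
\rho'(s)=k-f(\rho(s)),\qquad \rho(0)=0 .
\]
This equation has a unique solution, which increases to $f^{-1}(k)$. Conversely, $w=\rho(s)+ikt$ defines a half-cylinder with $k$ corners of type $X_j$, at the preimages of $Q_j$. As $\Delta_j$ contains no cone point, it is an orbifold map in exactly one way.

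\smallskip
\emph{Regularity.} Let $\dot u$ be in the kernel of the linearized operator, with the corners and the asymptotic orbit free to move. Near a corner, $\dot u$ is a multiple of $\partial_tu$ plus a term tending to zero, and $|\partial_tu|\to\infty$. The corresponding variation $\dot w=\dot\rho+i\dot\psi=ik\,\dot u/\partial_tu$ is thus bounded, and hence smooth by reflection. It satisfies
\[
\dot\rho_s-\dot\psi_t=-f'(\rho)\,\dot\rho,\qquad \dot\psi_s+\dot\rho_t=0,\qquad \dot\rho|_{s=0}=0 .
\]
Since $\rho$ does not depend on $t$, the function $\dot\psi$ solves \eqref{eq:max}. It has a limit at infinity, so it is constant, and then $\dot\rho=0$. The kernel is therefore spanned by the rotation $\partial_tu$. The index is $1$ by the proof of Lemma~\ref{lem:identity}, so the operator is onto. Rotation moves $u(0,0)$ along $\bL$, so the constraint at $E$ is transverse.

\smallskip
\emph{No broken curves.} Exactness excludes spheres, and we saw that no Floer cylinder can break off. A broken curve is thus a tree consisting of one half-cylinder and some holomorphic discs, joined at nodes or by Morse trajectories. By Proposition~\ref{prop:rigid}, every disc in it has $d_1=d_2=d_3=0$, and all inputs are $X_j$.

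Take a disc at an end of the tree. It has a single node, so it has no corner at $Q_l$ for some $l\ne j$. Then \eqref{eq:corner} gives $n=0$, and the disc is constant. If it maps to $E$, its only special points are the node and the output. Otherwise its branch jumps alternate in direction, so it carries at most one input besides the node. In both cases it is unstable, a contradiction.
\end{proof}

\begin{prop}\label{prop:ks}
Let $P_j$ be a puncture and $k\ge1$, with $k=1$ in the Fermat case. Then $\KS(\gamma_{j,k})=\pm x_j^k\cdot1_\bL$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:unique}, a small perturbation leaves exactly one curve with output $1_\bL$. So Proposition~\ref{prop:rigid} gives
\[
\KS(\gamma_{j,k})=\pm x_j^k\cdot 1_\bL+\kappa\,x_j^{k-1}\bar X_j
\]
for some constant $\kappa$. The left side and $1_\bL$ are closed. Hence $\kappa=0$ provided that $m_1^{\bb}(\bar X_j)\ne0$.

Differentiating Proposition~\ref{prop:pot} gives $m_1^{\bb}(X_l)=\partial_lW_\bL\cdot1_\bL$. The triangles are the only rigid discs with corners of two different types, so
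\[
m_2^{\bb}(X_{j'},X_{j''})\in\pm\bar X_j+\C[x,y,z]\cdot1_\bL .
\]
The Leibniz rule now yields
\[
m_1^{\bb}(\bar X_j)=\pm\,\partial_{j'}W_\bL\cdot X_{j''}\pm\partial_{j''}W_\bL\cdot X_{j'}\ne0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}
Part (1) is Proposition~\ref{prop:pot}. For (2), orient the families in Lemma~\ref{lem:gamma} so that the sign in Proposition~\ref{prop:ks} is $+$ at $P_3$ and $-$ at $P_1$ and $P_2$. Then
\[
\KS(\Gamma_W)=(z-\alpha x^{p-1}-\beta y^{q-1})\cdot1_\bL=g\cdot 1_\bL .
\]
Finally, since $\alpha,\beta\in\{0,1\}$,
\[
W_\bL-xy\,g=(1-\alpha+\alpha y)\,x^p+(1-\beta+\beta x)\,y^q=x^py^\alpha+x^\beta y^q=W^T,
\]
which is (3).\qed

\begin{remark}\label{rem:signs}
Other orientations replace $g$ by $\epsilon_3z+\alpha\epsilon_1x^{p-1}+\beta\epsilon_2y^{q-1}$ with $\epsilon_l=\pm1$. Since $D\neq0$, there are $\lambda_1,\lambda_2\in\C^*$ with
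\[
\lambda_1^p\lambda_2^\alpha=(-\epsilon_1\epsilon_3)^\alpha,\qquad \lambda_1^\beta\lambda_2^q=(-\epsilon_2\epsilon_3)^\beta .
\]
The substitution $(x,y,z)\mapsto(\lambda_1x,\lambda_2y,z/\lambda_1\lambda_2)$ preserves $W_\bL$ and turns this polynomial into a nonzero multiple of $g$. So every choice of orientations produces the mirror $W^T$, up to rescaling the variables.
\end{remark}

\begin{thebibliography}{CCJ24}

\bibitem[ACHL]{ACHL} L.~Amorim, C.-H.~Cho, H.~Hong and S.-C.~Lau, \emph{Big quantum cohomology of orbifold spheres}, arXiv:2002.11180.

\bibitem[BH]{BH} P.~Berglund and T.~H\"ubsch, \emph{A generalized construction of mirror manifolds}, Nuclear Phys. B \textbf{393} (1993), 377--391.

\bibitem[BO]{BO} F.~Bourgeois and A.~Oancea, \emph{Symplectic homology, autonomous Hamiltonians, and Morse--Bott moduli spaces}, Duke Math. J. \textbf{146} (2009), 71--174.

\bibitem[CCJ20]{CCJ20} C.-H.~Cho, D.~Choa and W.~Jeong, \emph{Fukaya category for Landau--Ginzburg orbifolds}, arXiv:2010.09198.

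\bibitem[CCJ24]{CCJ24} C.-H.~Cho, D.~Choa and W.~Jeong, \emph{Berglund--H\"ubsch mirrors of invertible curve singularities via Floer theory}, arXiv:2410.14678.

\bibitem[CHJL]{CHJL} D.~Cho, H.~Hong, H.~Jin and S.~Lee, \emph{Closed-string mirror symmetry for dimer models}, arXiv:2511.06699.

\bibitem[CHKL]{CHKL} C.-H.~Cho, H.~Hong, S.-H.~Kim and S.-C.~Lau, \emph{Lagrangian Floer potential of orbifold spheres}, arXiv:1403.0990.

\bibitem[CHL]{CHL} C.-H.~Cho, H.~Hong and S.-C.~Lau, \emph{Localized mirror functor for Lagrangian immersions, and homological mirror symmetry for $\mathbb{P}^1_{a,b,c}$}, J. Differential Geom. \textbf{106} (2017), 45--126.

\bibitem[CL]{CL} C.-H.~Cho and S.~Lee, \emph{Kodaira--Spencer map, Lagrangian Floer theory and orbifold Jacobian algebras}, arXiv:2007.11732.

\bibitem[HJL]{HJL} H.~Hong, H.~Jin and S.~Lee, \emph{Orbifold Kodaira--Spencer maps and closed-string mirror symmetry for punctured Riemann surfaces}, arXiv:2402.14360.

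\bibitem[Li]{Li} R.~Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer homology}, Geom. Topol. \textbf{10} (2006), 955--1096.

\bibitem[Se08]{Se08} P.~Seidel, \emph{A biased view of symplectic cohomology}, Current Developments in Mathematics 2006, International Press, 2008, 211--253.

\bibitem[Se11]{Se11} P.~Seidel, \emph{Homological mirror symmetry for the genus two curve}, J. Algebraic Geom. \textbf{20} (2011), 727--769.

\bibitem[To]{To} D.~Tonkonog, \emph{From symplectic cohomology to Lagrangian enumerative geometry}, Adv. Math. \textbf{352} (2019), 717--776.

\end{thebibliography}

\end{document}
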